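\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}

\title{Color-biased Hamilton cycles in robustly Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-Hamiltonian if it has a Hamilton cycle after the deletion of any set of at most $k$ vertices. Chen, Rong and Xu described the $r$-edge-colored graphs of minimum degree above $n/2$ in which every Hamilton cycle has color-bias less than $m$. They conjectured that the description persists when the degree condition is replaced by $Cm$-Hamiltonicity.

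We disprove the conjecture and determine what is true instead. If the graph has minimum degree at least $n/\ell$ and is $C\ell(m+\log\ell)$-Hamiltonian, then after deleting at most $4rm$ vertices it has a color-preserving homomorphism to one of $\lceil r/2\rceil$ explicit templates. The term $\ell m$ is necessary. With no degree assumption, the robustness needed for this structure has order $\sqrt{mn}$ whenever $\log n\le m=o(n)$. As a consequence, in all such graphs an independence number slightly below $\frac{r-1}{2r}n$ forces a biased Hamilton cycle, which extends the known minimum degree theorem.
\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} of a graph is a cycle through all its vertices. Many conditions are known to guarantee one, beginning with the theorem of Dirac~\cite{Dirac}. Discrepancy theory asks for more: when the edges are colored, must some Hamilton cycle use the colors unevenly? This question has been studied for dense graphs~\cite{BCJP,FHLT,GKM}, for random and randomly perturbed graphs~\cite{BCL,CCY}, and for hypergraphs~\cite{BCHM}. The proofs use the particular reason why the host is Hamiltonian. In this paper we describe the colorings without a biased Hamilton cycle when we know only that the host is Hamiltonian and stays so after a few vertices are deleted.

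Throughout, $G$ has $n$ vertices, minimum degree $\delta(G)$ and independence number $\alpha(G)$. Logarithms are natural, and $\e_1,\dots,\e_r$ is the standard basis of $\mathbb R^r$. Following Chartrand, Kapoor and Lick~\cite{CKL}, we call $G$ \emph{$k$-Hamiltonian} if $G-U$ has a Hamilton cycle for every $U\subseteq V(G)$ with $|U|\le k$. Such a graph has $\delta(G)>k$.

For a coloring $\chi:E(G)\to[r]$, the \emph{color-bias} of a Hamilton cycle $H$ is
\[
d_\chi(H)=\max_{i\in[r]}\Bigl|\,|\chi^{-1}(i)\cap E(H)|-\frac nr\Bigr|.
\]
The minimum degree that forces a large bias was found by Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} for two colors. For general $r$ it was found by Freschi, Hyde, Lada and Treglown~\cite{FHLT} and by Gishboliner, Krivelevich and Michaeli~\cite{GKM}.

\begin{theorem}[\cite{FHLT,GKM}]\label{thm:old}
If $r\ge2$, $0\le m\le\frac{n}{28r^2}$ and $\delta(G)\ge\frac{r+1}{2r}n+m$, then every $r$-coloring of $E(G)$ has a Hamilton cycle of color-bias at least $2m$.
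\end{theorem}

Two constructions from~\cite{FHLT} show that $\frac{r+1}{2r}$ cannot be lowered. In both, all Hamilton cycles have color-bias zero.

\paragraph{Extremal construction for general $r$:} Take a clique $V_r$ of size $\frac{r+1}{2r}n$ in color $r$. For each $i<r$, add $\frac n{2r}$ vertices forming a set $V_i$, and join them to $V_r$ in color $i$.

\paragraph{Extremal construction for $r=3$:} Take a complete tripartite graph with equal parts $V_1,V_2,V_3$, and use color $i$ on the edges that avoid $V_i$.

\medskip
After a partial result of Chen, Cheng and Yan~\cite{CCY}, Chen, Rong and Xu~\cite{CRX} proved a stability theorem. If $\delta(G)\ge\frac n2+6r^2m$ and all Hamilton cycles have color-bias less than $m$, then the coloring agrees with one of these constructions outside $O(r^2m)$ vertices. They suggested that the degree condition is not the real cause.

\begin{conj}[\cite{CRX}]\label{conj:CRX}
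There is a constant $C$ such that every $r$-colored $Cm$-Hamiltonian graph whose Hamilton cycles all have color-bias less than $m$ is close to one of the known extremal constructions.
\end{conj}

The conjecture fails for two independent reasons. The first is that the list of constructions is incomplete.

\paragraph{A construction without triangles:} Take five sets $V_i$, $i\in\Z_5$, of size $n/5$, and join $V_i$ to $V_{i+1}$ in color $i$. Suppose that $n_i$ vertices remain in $V_i$ after a deletion. Counting degrees shows that a Hamilton cycle must have exactly $n_i+n_{i+1}-n_{i+2}+n_{i+3}-n_{i+4}$ edges of color $i$. If fewer than $n/5$ vertices were deleted, these numbers are positive, and an Euler tour of the corresponding multigraph on $\Z_5$ yields a Hamilton cycle. So the graph is $(n/5-1)$-Hamiltonian and all its Hamilton cycles have color-bias zero. Yet rainbow $5$-cycles, which the general construction does not contain, survive every such deletion.

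\medskip
All three examples are instances of the following definition.

\begin{defn}
Let $I\subseteq[r]$ have odd size. The vertices of the \emph{template} $T_I$ are the vectors $x$ with $x_1+\dots+x_r=\frac12$ such that $x_i\in\Z+\frac12$ for $i\in I$ and $x_i\in\Z$ for $i\notin I$. Two vertices $x,y$, possibly equal, are joined by an edge of color $i$ if $x+y=\e_i$.
\end{defn}

Up to permuting the colors there are $\lceil r/2\rceil$ templates. A color-preserving homomorphism from $G$ to $T_I$ is a map $\varphi$ with $\varphi(u)+\varphi(v)=\e_{\chi(uv)}$ on every edge. If there is one, then all Hamilton cycles have the same vector of color counts, namely $2\sum_v\varphi(v)$. The general construction maps to $T_{\{r\}}$ by $V_r\mapsto\frac12\e_r$ and $V_i\mapsto\e_i-\frac12\e_r$. The tripartite one maps to $T_{[3]}$ by $V_i\mapsto\frac12(1,1,1)-\e_i$. The last one maps into a copy of the Petersen graph in $T_{[5]}$, formed by the vectors with entries $\pm\frac12$.

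Our main theorem says that this list is complete.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $r\ge2$, $m\ge1$ and all real $\ell\ge2$. Let $G$ be $k$-Hamiltonian, where
\[
\delta(G)\ge n/\ell\qquad\text{and}\qquad k\ge C\ell(m+\log\ell),
\]
and let $\chi:E(G)\to[r]$ satisfy $d_\chi(H)<m$ for every Hamilton cycle $H$. Then there are a set $I\subseteq[r]$ of odd size, a map $\varphi:V(G)\to V(T_I)$ and a set $S$ of at most $4(r-1)m$ vertices such that
\begin{itemize}
\item $\varphi$ is a color-preserving homomorphism from $G-S$ to $T_I$;
\item every coordinate of $2\sum_{v\in V(G)}\varphi(v)$ is within $7rm$ of $n/r$.
\end{itemize}
\end{theorem}

For graphs of linear minimum degree, then, $O(m)$-Hamiltonicity does suffice. The second reason why Conjecture~\ref{conj:CRX} fails is that the constant must grow with $\ell$.

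\begin{theorem}\label{thm:sharp}
For every $r\ge2$ there are $c>0$ and $\ell_0$ such that the following holds. Let $\ell\ge\ell_0$, $m\ge1$ and $n\ge m\ell^2$, with $2r\mid n$. Then there is an $r$-colored $n$-vertex graph $G$ with $\delta(G)\ge n/\ell$ such that
\begin{enumerate}
\item[\textup{(1)}] $G$ is $\lfloor c\ell m\rfloor$-Hamiltonian;
\item[\textup{(2)}] every Hamilton cycle of $G$ has color-bias less than $m$;
\item[\textup{(3)}] whenever $|S|<n/\ell$, the graph $G-S$ has an even cycle with exactly one edge of color $1$.
\end{enumerate}
\end{theorem}

In a graph that maps to a template, the two perfect matchings of an even cycle have the same color counts. So by (3), this $G$ is at least $n/\ell$ vertex deletions away from every template. Taking $\ell$ to be a large constant refutes Conjecture~\ref{conj:CRX} for every $r$ and $C$, even with the enlarged list. More precisely, the two theorems show that the robustness needed is $\Theta(\ell m)$ whenever $m\ge\log\ell$.

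They also determine the answer when nothing is assumed about degrees. Since $\delta(G)>k$, we may take $\ell=2n/k$ in Theorem~\ref{thm:main}, so its conclusion holds as soon as
\[
k\ge C'\sqrt{n(m+\log n)}
\]
for an absolute constant $C'$. Taking $\ell=\sqrt{n/m}$ in Theorem~\ref{thm:sharp} shows that it can fail for $k=\lfloor c\sqrt{mn}\rfloor$ whenever $m=o(n)$.

Theorem~\ref{thm:main} applies under any Hamiltonicity criterion that holds with room to spare. For example, $G$ is $k$-Hamiltonian if $\delta(G)\ge\frac{n+k}2$, and also, by the Chv\'atal--Erd\H{o}s theorem~\cite{CE}, if its connectivity exceeds $\alpha(G)+k$. In the setting of~\cite{CRX}, every vertex $u$ of $G-S$ lies in a triangle, and so $2\varphi(u)=\e_a+\e_b-\e_c$ for some colors $a,b,c$. These are exactly the points used by the two extremal constructions, which explains the dichotomy found there. The threshold in Theorem~\ref{thm:old} also has an explanation that does not involve degrees.

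\begin{cor}\label{cor:alpha}
Let $G$, $r$, $m$, $\ell$ and $k$ satisfy the degree and Hamiltonicity assumptions of Theorem~\ref{thm:main}. If $\alpha(G)\le\frac{r-1}{2r}n-4rm$, then every $r$-coloring of $E(G)$ has a Hamilton cycle of color-bias at least $m$.
\end{cor}

The general construction shows that $\frac{r-1}{2r}$ is best possible. As $\alpha(G)\le n-\delta(G)$, the corollary contains Theorem~\ref{thm:old} apart from the constant factors.

We deduce Theorem~\ref{thm:main} from a statement about arbitrary integer weights. For complete graphs, the case $D=0$ is the classical description of the travelling salesman instances in which all tours have the same length~\cite{Ber}.

\begin{theorem}\label{thm:weights}
There is an absolute constant $C$ such that the following holds for all integers $D\ge0$ and all real $\ell\ge2$. Let $G$ be $k$-Hamiltonian with $\delta(G)\ge n/\ell$ and $k\ge C\ell(D+\log\ell)$. Let $w:E(G)\to\Z$ be such that the weights of any two Hamilton cycles differ by at most $D$. Then there is a function $\varphi$ on $V(G)$, with all values in $\Z$ or all values in $\Z+\frac12$, such that
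\begin{equation}\label{eq:defect}
\sum_{uv\in M}|w(uv)-\varphi(u)-\varphi(v)|\le D\qquad\text{for every matching }M\subseteq E(G).
\end{equation}
\end{theorem}

This is a characterization up to a factor of $6$. A Hamilton cycle $H$ is a union of three matchings, so \eqref{eq:defect} implies in any graph that
\begin{equation}\label{eq:converse}
\Bigl|w(H)-2\sum_v\varphi(v)\Bigr|\le3D.
\end{equation}

\section{The proofs}

In Sections~\ref{sec:link}--\ref{sec:finish} we assume that $\ell\ge2$, that $\delta(G)\ge n/\ell$, and that $G$ is $k$-Hamiltonian with $k/(\ell\log\ell)$ larger than a suitable absolute constant. All implicit constants are absolute. The proof in~\cite{CRX} rests on P\'osa's theorem~\cite{Posa}, which extends short path systems to Hamilton cycles when $\delta(G)>n/2$. Our main tool shows that robust Hamiltonicity alone has a consequence of this kind, and for two matchings at once.

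\begin{theorem}\label{thm:ext}
There is an absolute constant $C_0$ such that the following holds if $k\ge C_0\ell\log\ell$. Let $T\subseteq V(G)$ with $|T|\le k/C_0$, and let $M_1,M_2$ be perfect matchings of the complete graph on $T$. Then there is $F\subseteq E(G)\setminus(M_1\cup M_2)$ such that both $F\cup M_1$ and $F\cup M_2$ are cycles through all vertices of $G$.
\end{theorem}

\subsection{High-level overview of the proof}

The hypothesis gives a Hamilton cycle of $G-U$ for any small $U$, but says nothing about its edges. So we build inside $U$ a structure that can absorb whichever cycle we are given. Its core consists of two odd cycles, each with a neighbor of most vertices. We use the fact that an odd cycle has a perfect matching after the removal of any one vertex. This is an instance of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

By Theorem~\ref{thm:ext}, an even cycle whose two perfect matchings have different weights can be used to change the weight of a Hamilton cycle. Such cycles replace the bad bowties of~\cite{CRX}. They are close to the switchers of~\cite{Han} and the parity-switchers of Christoph, Nenadov and Petrova~\cite{CNP}. After removing a maximal family of short ones, we extend the weights to a complete graph, where $\varphi$ is easy to find. A median then defines $\varphi$ on the removed vertices.

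For Theorem~\ref{thm:sharp} we attach a long bipartite handle to the general construction. The bias of a Hamilton cycle will be the absolute value of its net flow through the handle. Deleting vertices forces the flow to vary along the handle, but determines it only up to an additive constant. We design the handle to permit small flows of median zero, and to forbid flows that are at least $m$ everywhere or at most $-m$ everywhere. The first property gives robustness. The second gives small bias, because the flow is constant when nothing is deleted.

\subsection{Short paths and linking}\label{sec:link}

Let $|X|\le k/2$. Then $G-X$ is connected and has minimum degree at least $\delta(G)/2\ge\max\{k/2,\,n/(2\ell)\}$. It is not bipartite, because $G-X$ and $G-X-v$ are both Hamiltonian and one of them has odd order.

\begin{lemma}\label{lem:short}
Let $X\subseteq V(G)$.
\begin{enumerate}
\item[\textup{(a)}] If $|X|\le k/2$, then among any $j\ge2$ vertices of $G-X$, some two are at distance at most $2+12\ell/j$ in $G-X$.
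\item[\textup{(b)}] If $|X|\le k/4$, then any two vertices of $G-X$ are joined in $G-X$ by an odd path and by an even path, each of length at most $30\ell$.
\item[\textup{(c)}] If $|X|\le k/4$, then every vertex of $G-X$ lies on a $4$-cycle of $G-X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\rho=\lceil6\ell/j\rceil$ and suppose that all the distances exceed $2\rho$. Each of the $j$ vertices starts a shortest path $v_0\dots v_\rho$. The closed neighborhoods of the $v_i$ with $3\mid i$ and $i<\rho$ are disjoint and lie in the ball of radius $\rho$ about $v_0$. This ball therefore has more than $\frac\rho3\cdot\frac n{2\ell}\ge\frac nj$ vertices. The $j$ balls are disjoint, a contradiction.

(b) By (a), deleting at most $k/2$ vertices leaves a graph of diameter at most $7\ell$. Given $u$ and $v$, there is thus an odd cycle $O$ of length at most $15\ell$ in $G-X-u-v$. Choose distinct $o,o'\in V(O)$. Join $u$ to $o$, and then $v$ to $o'$, by disjoint paths in $G-X$ of length at most $7\ell$ that meet $O$ only in $o$ and $o'$. The two arcs of $O$ complete them to paths of both parities.

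(c) Given $v$, choose a set $Y$ of $\lceil2\ell\rceil+1$ neighbors of $v$ outside $X$. Each has at least $n/(2\ell)$ neighbors outside $X\cup Y\cup\{v\}$, so two of them share such a neighbor.
\end{proof}

\begin{lemma}\label{lem:link}
There is an absolute constant $C_1$ with the following property. Let $T$ and $X$ be disjoint vertex sets with $|T|=2s\ge4$ and $|X|+C_1(s+\ell\log\ell)\le k/4$. Let $M_1,M_2$ be perfect matchings of the complete graph on $T$. Then $G-X$ contains a union $N$ of $s$ disjoint paths, whose set of ends is $T$, such that $N\cup M_1$ and $N\cup M_2$ are both cycles and $|V(N)|\le C_1(s+\ell\log\ell)$. The parity of $|V(N)|$ may be prescribed.
\end{lemma}

\begin{proof}
We add paths to $N$ one at a time, keeping $N\cup M_1$ and $N\cup M_2$ acyclic until the last step. Suppose that $2j$ vertices of $T$ are not yet ends of paths of $N$, where $j\ge2$. For $i=1,2$, the graph $N\cup M_i$ consists of $j$ paths, whose ends define a perfect matching $M_i'$ on these $2j$ vertices. A union of two matchings is bipartite, so some $j$ of the vertices form a set $Y$ containing no pair of $M_1'\cup M_2'$.

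Delete $(X\cup T\cup V(N))\setminus Y$ from $G$, and take a shortest path between two vertices of $Y$. It has no inner vertex in $Y$, and by Lemma~\ref{lem:short}(a) its length is at most $2+12\ell/j$. Adding it to $N$ closes no cycle in either graph. When $j=1$, join the last two vertices by Lemma~\ref{lem:short}(b), with the parity required. The number of vertices used is at most
\[
2s+\sum_{j=2}^s\Bigl(1+\frac{12\ell}j\Bigr)+30\ell=O(s+\ell\log\ell).\qedhere
\]
\end{proof}

\subsection{Absorbing an arbitrary Hamilton cycle}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
In Steps 1--3, every new vertex is chosen outside $T$ and outside all earlier choices. Altogether we use $O(|T|+\ell\log\ell)$ vertices. For large $C_0$ this is at most $k/4$, and the two lemmas apply at every step.

\emph{Step 1.} We find disjoint odd cycles $Z_1,Z_2$ of length $O(\ell\log\ell)$ such that, for each $i$, at most $n/10$ vertices have no neighbor in $Z_i$. Sample $\lceil6\ell\rceil$ unused vertices independently and uniformly. Every vertex has at least $n/(2\ell)$ unused neighbors, so it has no neighbor in the sample with probability at most $e^{-3}<1/10$. Fix a sample that fails for at most $n/10$ vertices, and cover it greedily by a matching of $G$ with $O(\ell)$ edges, and with at least two. Lemma~\ref{lem:link}, with both matchings equal to this one, extends it to an odd cycle $Z_1$. Repeat for $Z_2$. The set $Z=V(Z_1)\cup V(Z_2)$ has even size.

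\emph{Step 2.} For each $v\in Z$, use Lemma~\ref{lem:short}(c) to choose a $4$-cycle $va_vb_vc_v$ with three new vertices. Apply Lemma~\ref{lem:link} to $\{a_v:v\in Z\}$, with arbitrary matchings, to obtain a union $N$ of disjoint paths pairing up these vertices. For \emph{every} perfect matching $M$ of the complete graph on $Z$, the graph
\[
R(M)=M\cup\{va_v:v\in Z\}\cup N
\]
is a disjoint union of cycles, each containing some edge $va_v$.

\emph{Step 3.} Apply Lemma~\ref{lem:link} to the two matchings $M_i\cup\{b_vc_v:v\in Z\}$. We obtain $N'$ such that $D_i=N'\cup M_i\cup\{b_vc_v:v\in Z\}$ is a cycle for $i=1,2$.

\emph{Step 4.} Let $U$ consist of $T$ and all vertices chosen so far. Take a Hamilton cycle of $G-U$ and orient it. It has at least $3n/4$ edges. By Step 1, one of them, say $xy$, is such that $x$ has a neighbor $z_1\in Z_1$ and $y$ has a neighbor $z_2\in Z_2$. Hence there is a $z_1$--$z_2$ path $P$ whose inner vertices are exactly those of $G-U$.

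Let $M$ consist of the pair $z_1z_2$ and the perfect matchings of the paths $Z_1-z_1$ and $Z_2-z_2$. In $R(M)$, replace the pair $z_1z_2$ by $P$. This gives disjoint cycles of $G$ covering exactly the vertices outside $D_1$, or equivalently outside $D_2$. On each of these cycles select one edge $va_v$, and replace $va_v$ and $b_vc_v$ by $a_vb_v$ and $c_vv$. Each replacement merges one more cycle into $D_i$. The replacements are the same for $i=1,2$ and do not involve $M_1$ or $M_2$, so the resulting spanning cycles have the required form.
\end{proof}

\subsection{Structure of subgraphs without unbalanced cycles}

Let $w$ be a weighting of $E(G)$ with values in an abelian group. The \emph{alternating sum} of a path or even cycle with consecutive edges $f_1,f_2,\dots$ is $w(f_1)-w(f_2)+\cdots$. For an odd path it does not depend on the direction. For an even cycle it is defined up to sign, and we call the cycle \emph{unbalanced} if it is nonzero.

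\begin{prop}\label{prop:potential}
Let $|X|\le k/8$, and suppose that $G-X$ has no unbalanced cycle of length at most $120\ell$. Then there are a group element $c$ and a function $\psi$ on $V(G)\setminus X$ with $w(uv)=\psi(u)+\psi(v)+c$ on every edge of $G-X$.
\end{prop}

\begin{proof}
Call an odd path in $G-X$ \emph{short} if its length is at most $30\ell$. Let $P,P'$ be short $u$--$v$ paths. By Lemma~\ref{lem:short}(b), there is a short $u$--$v$ path $P''$ avoiding the inner vertices of both. Either $P=P''$ is a single edge, or $P\cup P''$ is an even cycle of length at most $60\ell$. In both cases $P$ and $P''$ have the same alternating sum, and the same holds for $P'$ and $P''$. We may therefore define $w^*(uv)$, for all distinct $u,v\notin X$, as the alternating sum of any short $u$--$v$ path. On edges, $w^*=w$.

Given four distinct vertices $u,v,x,y\notin X$, apply Lemma~\ref{lem:short}(b) four times to join them in this cyclic order by short paths that form a cycle. The cycle is even and has length at most $120\ell$, so
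\[
w^*(uv)-w^*(vx)+w^*(xy)-w^*(yu)=0.
\]
Fix $x$ and put $\psi(v)=w^*(vx)$ for $v\ne x$. The identity says that $w^*(uv)-\psi(u)-\psi(v)$ takes the same value on any two intersecting pairs that avoid $x$. So it is a constant $c$ on all pairs avoiding $x$. Finally, put $\psi(x)=-c$.
\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{thm:main} and~\ref{thm:weights}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
We first observe the following.
\begin{quote}
$(*)$ For any family of at most $D+1$ disjoint even cycles of length at most $120\ell$, the absolute values of the alternating sums add up to at most $D$.
\end{quote}
Indeed, put the heavier perfect matching of each cycle into $M_1$ and the other into $M_2$. For large $C$ we have $120\ell(D+1)\le k/C_0$. So Theorem~\ref{thm:ext} gives two Hamilton cycles whose weights differ by $w(M_1)-w(M_2)$.

Take a maximal family of disjoint unbalanced cycles of length at most $120\ell$, and let $X$ be its vertex set. By $(*)$ and integrality, the family has at most $D$ members, so $|X|\le120\ell D\le k/8$. Apply Proposition~\ref{prop:potential} and put $\varphi=\psi+c/2$ outside $X$. For $v\in X$, let $\varphi(v)$ be a median of the numbers $w(vu)-\varphi(u)$, $u\in N(v)\setminus X$, chosen among these numbers. All values of $\varphi$ lie in $\Z+c/2$.

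The defect $\theta(uv)=w(uv)-\varphi(u)-\varphi(v)$ is an integer, and it vanishes on $G-X$. Every vertex $v$ of $G$ has at least $k/4$ neighbors $u\notin X$ with $\theta(vu)\le0$, and at least $k/4$ with $\theta(vu)\ge0$. Also, $w$ and $\theta$ have the same alternating sum on every even cycle.

Let $M$ be a matching of at most $D+1$ edges of nonzero defect. We extend its edges, one by one, to disjoint even cycles. For $vv'\in M$ with $\theta(vv')>0$, choose distinct unused $u,u'\notin X\cup V(M)$ with $\theta(vu)\le0$ and $\theta(v'u')\le0$. Join $u$ to $u'$ by an odd path of length at most $30\ell$ through unused vertices outside $X\cup V(M)$, using Lemma~\ref{lem:short}(b). Together with $uvv'u'$, this path forms an even cycle with alternating sum
\[
\theta(vv')-\theta(vu)-\theta(v'u')\ge\theta(vv').
\]
If $\theta(vv')<0$, reverse the inequalities. The construction uses $O(\ell(D+1))$ vertices, so it can be completed. Now $(*)$ gives $\sum_{f\in M}|\theta(f)|\le D$. In particular, no matching has $D+1$ edges of nonzero defect, and \eqref{eq:defect} follows for all matchings.
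\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i<r$, apply Theorem~\ref{thm:weights} to the indicator function of color $i$, with $D=2m-1$, and call the resulting function $\varphi_i$. Put $\varphi_r=\frac12-\sum_{i<r}\varphi_i$. Each coordinate of $\varphi=(\varphi_1,\dots,\varphi_r)$ takes all its values in $\Z$ or all in $\Z+\frac12$. So $\varphi$ maps into some $T_I$, and $|I|$ is odd because the coordinates sum to $\frac12$.

For each $i<r$, take a maximal matching of edges with nonzero defect in color $i$. It has fewer than $2m$ edges. Let $S$ be the set of vertices covered by these $r-1$ matchings. On each edge $uv$ of $G-S$, the identity $\varphi(u)+\varphi(v)=\e_{\chi(uv)}$ holds in the first $r-1$ coordinates, and hence in the last. Finally, \eqref{eq:converse} gives $|2\sum_v\varphi_i(v)-n/r|<7m$ for $i<r$. Summing these gives the bound for $i=r$.
\end{proof}

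\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
Suppose that all Hamilton cycles have color-bias less than $m$, and apply Theorem~\ref{thm:main}. Choose $i\in I$ and put $W=\{v\notin S:\varphi_i(v)<0\}$. On an edge $uv$ of $G-S$, the sum $\varphi_i(u)+\varphi_i(v)$ is $1$ if the color is $i$, and $0$ otherwise. Thus $W$ is independent. Since $\varphi_i$ is never zero, $W$ meets every edge of $G-S$ whose color is not $i$. A Hamilton cycle has more than $n-\frac nr-m-2|S|$ such edges, so $|W|>\frac{r-1}{2r}n-4rm$, a contradiction.
\end{proof}

\subsection{The handle}

We turn to Theorem~\ref{thm:sharp}. Our basic gadget is a variant of the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}. We control it by counting path ends against a separator, as in~\cite{BBV}, and we synchronize many copies along an expander, as in~\cite{PY}. We need one standard fact, which follows from~\cite{Bol} for large orders and from complete graphs for small ones. There is an absolute constant $d$ such that, for every order, some graph of maximum degree at most $d$ has at least $|Y|$ edges leaving each set $Y$ of at most half its vertices. We call such a graph an \emph{expander}.

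\begin{defn}
In a hexagon, call two antipodal vertices the \emph{on-pole} and the \emph{off-pole}. Their neighbors are the \emph{on-tips} and the \emph{off-tips}, respectively. A pole and its two tips form a \emph{half}. A \emph{switch} consists of an even number of hexagons $Q_1,Q_2,\dots$, indexed cyclically, and edges called \emph{links}. These join the on-poles of $Q_{2j-1}$ and $Q_{2j}$, and the off-poles of $Q_{2j}$ and $Q_{2j+1}$.
\end{defn}

A switch is bipartite with equal sides. We give the sides signs $\pm$, so that the on-tips of $Q_j$ have sign $(-1)^{j+1}$ and its off-tips have sign $(-1)^j$. A switch has two \emph{states}. In state $+1$ it is covered by paths that each span two hexagons, use the link between their on-poles, and end in one on-tip of each. State $-1$ is defined in the same way from the off-poles.

Let $t=\lceil n/\ell\rceil$, and let $L$ be the largest odd integer at most $\ell/(4rC_2)$. Put
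\[
p=4m,\qquad q=4mL,\qquad h=\lfloor mL/C_3\rfloor .
\]
Here $C_2$ and $C_3\ge2$ are large constants depending only on $d$. We take $\ell_0$ so large that $L\ge5$ and $h\ge72d$. Note that $h<mL\le t$.

Every half will be placed at one of the \emph{sites} $1,\dots,L$. \emph{Gap} $i$ lies between sites $i$ and $i+1$. A \emph{lane} at gap $i$ is a switch with $Q_1$ at site $i$ and $Q_2$ at site $i+1$. A \emph{carrier} from site $i$ to site $j$ is a switch with the on-halves of $Q_1,Q_2$ at site $i$ and their off-halves at site $j$. The handle has the following parts.

\begin{itemize}
\item \emph{Short switches}, with two hexagons each. There are $8t$ carriers from $i$ to $i+2$ for each $i\le L-2$, and $q$ lanes at each gap.

\item \emph{Blocks.} The block at gap $i$ consists of $q$ lanes at this gap and $p$ carriers from the even to the odd one of the sites $i,i+1$. Each of these switches has $12d$ hexagons, and $Q_3,\dots,Q_{12d}$ lie entirely at site $i$. Fix an expander whose vertices are the switches of the block.

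\item \emph{Locks.} For each ordered pair $(x,y)$ of adjacent switches in the block at gap $i$, add a vertex $z_{xy}$ of sign $-$ at site $i$. Join it to the on-tips of two odd-indexed hexagons of $x$ and to the off-tips of two even-indexed hexagons of $y$. All these tips have sign $+$. Choose the hexagons among $Q_3,Q_6,\dots,Q_{12d}$, using none twice.

\item \emph{Hubs.} Let $\nu_i$ be the number of halves at site $i$, which is divisible by $8$. Add new vertices at site $i$ to form sets $A_i^+,A_i^-$, of the indicated signs, with
\[
|A_i^+|=|A_i^-|=\nu_i/8+2h\cdot\mathbf 1_{i\le2},
\]
where $A_i^-$ includes the locks at site $i$. Let $B_i^\pm$ be $A_i^\pm$ without the locks. Join $A_i^+$ completely to $A_j^-$ whenever $|i-j|\le1$. Join each switch vertex of sign $\pm$ at site $i$ to all of $B_i^\mp$.
\end{itemize}

Write $A_i=A_i^+\cup A_i^-$, $A=\bigcup_iA_i$ and $B=\bigcup_i(B_i^+\cup B_i^-)$. Each lock accounts for eight halves at its site, and the short carriers for at least $16t$ more, so $|B_i^\pm|\ge2t$. The handle is bipartite. For suitable $C_2$ it has at most $C_2Lt\le\frac n{2r}$ vertices.

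To complete $G$, add sets $J_1,\dots,J_{r-1}$ with $|J_1|=\frac n{2r}-|A_1^-|$ and $|J_i|=\frac n{2r}$ for $i\ge2$, and let $J$ be their union. Add a clique $K$ that brings the order to $n$, and join it completely to $J\cup A_1\cup A_L$. Then $|K|-|J|\ge\frac n{2r}\ge t+5h$ and $\delta(G)\ge t$.

Use color $1$ on the edges from $K$ to $J_1\cup A_1^+$ and on the edges inside the handle that meet $A_1^-$. Use color $i$ on the edges meeting $J_i$, for $2\le i<r$, and color $r$ on all other edges. For a Hamilton cycle $H$, define its \emph{flow} by
\[
f(H)=e_H(K,A_1^+)-e_H(K,A_1^-),
\]
where $e_H(X,Y)$ counts the edges of $H$ between $X$ and $Y$. Then $H$ has $\frac nr+f(H)$ edges of color $1$, $\frac nr-f(H)$ of color $r$, and $\frac nr$ of each other color. Hence $d_\chi(H)=|f(H)|$.

We will use two facts about the path ends of a switch that is in one of its states.
\begin{enumerate}
\item[(E1)] The signs of its ends at sites $1,\dots,i$ sum to its state if it is a lane at gap $i$, and to $0$ otherwise.
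\item[(E2)] At each site, the number of its ends is half the number of its halves, with one exception. A carrier from $i$ to $j$ in state $\sigma$ has $\sigma$ more ends than this at site $i$, and $\sigma$ fewer at site $j$.
\end{enumerate}

\begin{prop}\label{prop:balanced}
Every Hamilton cycle $H$ of $G$ satisfies $|f(H)|<m$.
\end{prop}

\begin{proof}
Implicit constants in this proof depend only on $d$. An \emph{exit} is an edge of $H$ between a switch and $A$. It takes the sign and the site of its end in the switch.

A hexagon has no Hamilton path between antipodal vertices, and only two links meet it, so every hexagon has an exit. If it has exactly one, then by parity $H$ uses exactly one of its links, and the exit is at a tip of the corresponding pole. Call a switch \emph{sound} if each of its hexagons has exactly one exit. The links used in a sound switch form a perfect matching of its cycle of hexagons, so the switch is in one of its two states.

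Let $\xi$ be the number of unsound switches, and let $\omega$ be the number of incidences between vertices of $A$ and edges of $H$ that are not exits. The number of exits plus $\omega$ equals $2|A|$, which is the number of hexagons plus $16h$. Therefore $\xi+\omega\le16h$. Let $\gamma_i$ be the sum of the following three quantities:
\begin{itemize}
\item the number of unsound switches with halves on both sides of gap $i$;
\item $e_H(A_i,A_{i+1})$;
\item the number of locks at site $i$ incident with an edge of $H$ that is not an exit.
\end{itemize}
Then $\sum_i\gamma_i\le2\xi+2\omega\le32h$.

Consider the block at gap $i$, and assign arbitrary states to its unsound switches. If $x$ and $y$ are adjacent and sound, with states $-1$ and $+1$, then $z_{xy}$ is incident with no exit. So only $O(\gamma_i)$ edges of the expander join different states. By expansion, there is $\sigma_i\in\{\pm1\}$ such that all but $O(\gamma_i)$ switches of the block are sound and in state $\sigma_i$.

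Now sum the $H$-degrees of the vertices of $A_1\cup\dots\cup A_i$ with their signs. The total is zero, and edges inside this set cancel. So $f(H)$ equals the sum of the signs of the exits at sites $1,\dots,i$, up to an error of at most $\gamma_i$. The signs of all exits of any switch, sound or not, sum to zero, because its sides are equal. Thus only switches with halves on both sides of gap $i$ contribute. By (E1), the block contributes $\sigma_iq+O(\gamma_i)$, and the short switches contribute at most $q+O(\gamma_i)$ in absolute value. Hence
\begin{equation}\label{eq:sign}
\sigma_if(H)\ge-O(\gamma_i)\qquad\text{for every gap }i.
\end{equation}

By (E2), the number of exits at even sites is $\sum_{j\text{ even}}\nu_j/2+p\sum_i\sigma_i+O(h)$. It is at most $2\sum_{j\text{ even}}|A_j|=\sum_{j\text{ even}}\nu_j/2+8h$. The odd sites give the same inequality with the sign of $\sum_i\sigma_i$ reversed. So $|\sum_i\sigma_i|=O(h/m)$.

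If $|f(H)|\ge m$, then \eqref{eq:sign} shows that only $O(h/m)$ of the $\sigma_i$ have sign opposite to $f(H)$. It follows that $L-1=O(h/m)=O(L/C_3)$, which is false for large $C_3$.
\end{proof}

\begin{prop}\label{prop:hubs}
Let $U_0\subseteq B$ and $U_1\subseteq K\cup J$ each have size at most $h$. Then $G-U_0-U_1$ has a Hamilton cycle in which every switch is in one of its states.
\end{prop}

\begin{proof}
Put $u_i^\pm=|U_0\cap B_i^\pm|$. Given a state for each switch, let $E_i^\pm$ count the path ends of sign $\pm$ at site $i$. The capacity left at $A_i^\pm$ after these ends are attached is
\[
R_i^\pm=2(|A_i^\pm|-u_i^\pm)-E_i^\mp .
\]
We first choose the lanes and blocks to control $R_i^+-R_i^-$, and then the short carriers to control $R_i^++R_i^-$.

Put $g_i=2\sum_{j\le i}(u_j^+-u_j^-)$ for $0\le i\le L$. Let $g^*$ be a median of $g_1,\dots,g_{L-1}$, chosen among these numbers, and let $f_i=g_i-g^*$ for $1\le i<L$. Each $f_i$ is even and $|f_i|\le2h$. Since $L-1$ is even, we can choose $\sigma_i\in\{\pm1\}$ with $\sigma_if_i\ge0$ and $\sum_i\sigma_i=0$. Put the whole block at gap $i$ in state $\sigma_i$. The number $f_i-\sigma_iq$ is even and lies in $[-q,q]$, so we can set the short lanes to make the states of all lanes at gap $i$ sum to $f_i$. By (E1), with $f_0=f_L=0$,
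\[
R_i^+-R_i^-=(f_i-f_{i-1})-(g_i-g_{i-1}).
\]
This is $0$ for $1<i<L$. It equals $-g^*$ for $i=1$ and $g^*-g_L$ for $i=L$, and both have absolute value at most $2h$.

Next, put $4t+s_i$ of the short carriers from $i$ to $i+2$ in state $+1$, and the others in state $-1$. Let $\beta_i$ be the sum of the $\sigma_j$ over the gaps $j$ next to site $i$. By (E2),
\[
R_i^++R_i^-=8h\cdot\mathbf 1_{i\le2}-2(u_i^++u_i^-)-(-1)^ip\beta_i-2s_i+2s_{i-2},
\]
where $s_j=0$ for $j\notin[L-2]$. Choose integers $s_{L-2},\dots,s_1$, in this order, so that the expression is $2h$ for $i=L$ and $0$ for $3\le i<L$. Summing the equations for the sites $i+2,i+4,\dots$ gives $|s_i|\le2h+pL/2<4t$. So the choice is possible, and both states occur among the carriers from $i$ to $i+2$.

Summing over all even sites, and over all odd sites, and using $\sum_i\sigma_i=0$, we get $R_2^++R_2^-\ge6h$ and $4h\le R_1^++R_1^-\le6h$. Thus all $R_i^\pm$ are nonnegative. They vanish for $3\le i<L$, and $R_2^+=R_2^-$.

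All switches of a block have the same state, so each lock is adjacent to exactly two path ends. Join it to both. No two hexagons used by locks are consecutive, so the resulting longer path does not end in such a hexagon. We now have disjoint paths covering all switches and locks.

Form a multigraph with nodes $B_i^\pm$ and $K$. Each path gives an edge, possibly a loop, where an end of sign $\pm$ at site $i$ is attached to $B_i^\mp$. Add $R_2^+$ edges between $B_2^+$ and $B_2^-$, and $R_i^\pm$ edges between $B_i^\pm$ and $K$ for $i\in\{1,L\}$. The node $B_i^\pm$ has degree $2|B_i^\pm\setminus U_0|$. Hence the degree of $K$ is also even, say $2a$, and $1\le a\le4h$. The short carriers join $B_i^+$ to $B_i^-$ at every site, and the short lanes join consecutive sites, so the multigraph is connected.

Take an Euler tour. Replace its visits to $B_i^\pm$ by the distinct vertices of $B_i^\pm\setminus U_0$. Replace its visits to $K$ by $a$ disjoint paths that cover $(K\cup J)\setminus U_1$ and have their ends in $K$. These paths exist because $|K\setminus U_1|\ge|J|+a$. The result is the required cycle.
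\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:sharp}}

Property (2) is Proposition~\ref{prop:balanced}. For (3), let $|S|<n/\ell$. Choose $v\in K\setminus S$, and choose $b_i\in B_i^+\setminus S$ for odd $i$ and $b_i\in B_i^-\setminus S$ for even $i$. Then $vb_1\dots b_L$ is an even cycle, and $vb_1$ is its only edge of color $1$.

For (1), note that $\lfloor h/(72d)\rfloor\ge c\ell m$ for some $c=c(r)>0$, and let $|U|\le h/(72d)$. Call a switch \emph{damaged} if it meets $U$. We reserve distinct vertices of $B\setminus U$ as follows.
\begin{itemize}
\item For each vertex $v\notin U$ of a damaged switch, reserve a vertex $b_v$ at the same site and of the opposite sign.
\item For each lock $z\in U$, reserve a vertex $b_z$ at the same site and of the same sign.
\end{itemize}
Let $U_0$ consist of $U\cap B$ and the reserved vertices. A switch has at most $72d$ vertices, so $|U_0|\le h$. Take the cycle given by Proposition~\ref{prop:hubs} for $U_0$ and $U_1=U\cap(K\cup J)$. We modify it in three steps.

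First, each path of a damaged switch lies between two vertices of $A$ that have opposite signs and equal or consecutive sites. These vertices are adjacent, so we can replace the path by an edge. Second, replace each lock $z\in U$ by $b_z$, which is adjacent to all neighbors of $z$. Third, for each vertex $v\notin U$ of a damaged switch, choose a vertex $b$ on the cycle from the same set $B_i^\pm$ as $b_v$, and replace $b$ by the path $bvb_v$. This is possible because $b$ and $b_v$ have the same neighborhood. We obtain a Hamilton cycle of $G-U$. \qed

\section{Concluding remarks}

We have shown that templates account for all colorings of small bias in $C\ell(m+\log\ell)$-Hamiltonian graphs, and that robustness of order $\ell m$ is necessary. The tools have uses beyond colorings. Theorem~\ref{thm:ext} with a single pair shows that these graphs are Hamilton-connected. Since Proposition~\ref{prop:potential} holds over any abelian group, we also obtain the following.

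\begin{cor}
There is an absolute constant $C$ such that if $n$ is odd, $\ell\ge2$, $\delta(G)\ge n/\ell$ and $G$ is $k$-Hamiltonian with $k\ge C\ell\log\ell$, then the Hamilton cycles of $G$ span its cycle space over $\Z_2$.
\end{cor}

\begin{proof}
Let $w:E(G)\to\Z_2$ sum to zero on every Hamilton cycle. By Theorem~\ref{thm:ext} there is no unbalanced cycle of length at most $120\ell$. So $w(uv)=\psi(u)+\psi(v)+c$ by Proposition~\ref{prop:potential}. Summing over a Hamilton cycle gives $0=nc=c$, and hence $w$ sums to zero on every cycle.
\end{proof}

Heinig~\cite{Hei} proved this conclusion when $\delta(G)\ge(\frac12+\varepsilon)n$. Christoph, Nenadov and Petrova~\cite{CNP} proved it when $\delta(G)\ge\frac n2+O(1)$, which follows from the case $\ell=2$. Information about single deletions is much weaker than the robustness used here: there are non-Hamiltonian graphs of linear connectivity all of whose vertex-deleted subgraphs are Hamiltonian~\cite{Hypo}.

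Theorems~\ref{thm:main} and~\ref{thm:sharp} do not match when $m=o(\log\ell)$. In particular, for $m=1$ and no degree assumption, they place the threshold between $c\sqrt n$ and $C\sqrt{n\log n}$. The logarithm enters only through the harmonic sum in Lemma~\ref{lem:link}, and we expect that it can be removed.

\begin{conj}
Theorem~\ref{thm:main} holds under the weaker assumption $k\ge C\ell m$.
\end{conj}

\end{document}
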